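\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,xcolor,mdframed,hyperref}
\numberwithin{equation}{section}
\newmdenv[linewidth=0pt,backgroundcolor=gray!10,skipabove=7pt,skipbelow=7pt]{eBox}
\def\d{\mathrm{d}}
\def\R{\mathcal{R}}
\def\J{\mathcal{J}}
\def\Re{\operatorname{Re}}
\DeclareMathOperator*{\fp}{f.p.}

\begin{document}

\title{\bf Anomalous Dimensions in de Sitter Spacetime\\ Beyond Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Loop corrections in de Sitter space produce secular logarithms, which the dynamical renormalization group interprets as anomalous dimensions. For a scalar of general mass with a quartic interaction, the anomalous dimension of $\phi^2$ is known at first order in the coupling. We compute the late-time dimensions of all the operators $\phi^n$ through second order, for general mass, as convergent Mellin-Barnes integrals. We also prove that the secular logarithms of these operators exponentiate at every order of perturbation theory, for generic mass and with a de Sitter invariant Pauli-Villars regulator in place. The proof reduces the Feynman graphs of a light field to a one-dimensional problem in the static patch, and then continues analytically in the mass. At the conformal mass our formulas reproduce the two-loop Wilson-Fisher dimensions of $\phi^n$. Near the massless limit they reproduce the relaxation rates of stochastic inflation.
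\end{abstract}

\tableofcontents

\section{Introduction}

The long-distance correlations of a quantum field in de Sitter (dS) space are power laws, and interactions shift their exponents. In perturbation theory these shifts appear as logarithms that grow with time. The dynamical renormalization group (DRG) converts the logarithms back into powers \cite{Burgess,GP}. Using it beyond leading order requires the coefficients of the higher-loop logarithms, and a reason to believe that those logarithms belong to a single power.

Premkumar \cite{Premkumar} developed a Mellin-Barnes (MB) regulator for dS loops and used it to find the anomalous dimension $\gamma_{\phi^2}$ in $\lambda\phi^4$ theory at $O(\lambda)$, over a range of masses. That paper quotes a closed form, credited to Loparco, and leaves open whether the DRG works at all orders. Further progress has come mostly at special masses. For the conformal mass, double-trace dimensions at $O(\lambda^2)$ were found in \cite{HSSV}, and the two-loop scaling of $\phi$ is studied in \cite{Fiore}. For nearly massless fields there is a systematic expansion around stochastic inflation \cite{SY,Mirbabayi,CGPR,BHS}.

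At general mass, all-order decay bounds were proved in \cite{MM2,Hollands}. Self-energy corrections to the dimension of $\phi$ were computed in \cite{MM1,CGH}, bubble chains were summed in \cite{DGK}, and there is recent work on one- and two-loop correlators \cite{McCune,BCM}. The map to Euclidean AdS \cite{ST,DGK} leads one to expect exponentiation, and one-loop spectra at general mass are available in AdS$_3$ \cite{Carmi}. We are not aware of an $O(\lambda^2)$ result for the dS dimensions of $\phi^n$, $n\ge2$, at general mass, or of a proof of exponentiation at general mass.

This paper supplies both. We prove that the logarithms attached to $\phi^n$ sum to a single power with exponent $\Delta_n$, to all orders in $\lambda$. We then show that
\begin{equation}
\Delta_n=n\Delta_1+\binom n2\gamma_2+\binom n3\gamma_3+O(\lambda^3),\label{eq:intro}
\end{equation}
with $\gamma_2=\gamma_{\phi^2}$ and $\gamma_3$ given explicitly in \eqref{eq:gamma2} and \eqref{eq:gamma3}. The $O(\lambda)$ term of $\gamma_2$ is the formula quoted in \cite{Premkumar}. The $O(\lambda^2)$ terms include the crossed-channel bubble, which is not part of the bubble chain, and a three-body term.

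Our method combines two existing ideas. The first is to separate one slow mode from short-memory clusters in the static patch, as Mirbabayi did for nearly massless fields \cite{Mirbabayi}. We do this at finite mass, with bounds valid for every graph. The second is the embedding-space Schwinger representation of sphere integrals \cite{Bandaru,KS}, which lets us continue in the mass. All statements concern formal power series in $\lambda$, and the late-time expansion is taken at fixed UV regulator. We remove the regulator from the exponents through second order. We do not prove that its removal commutes with the late-time expansion.

Section \ref{sec:all} contains the all-orders argument, and sec.\ \ref{sec:second} the second-order calculation. In sec.\ \ref{sec:masses} we evaluate the result at special masses and compare it with two independent calculations. Section \ref{sec:concl} collects our conclusions.

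\section{Secular logs at all orders}\label{sec:all}

\subsection{General structure}

Consider a scalar in dS with $D\ge2$ space dimensions, in the Bunch-Davies state. We set $H=1$ and write
\begin{equation}
h=D/2,\qquad m^2=\Delta(D-\Delta),\qquad \nu=h-\Delta .
\end{equation}
Correlators are continued from the unit sphere $S^{D+1}$, where the invariant distance is $Z=X\cdot X'$. The free propagator is $G_\Delta=\mathcal G_{h,\nu}/2\pi^{h+1}$, with
\begin{equation}
\mathcal G_{\kappa,\nu}(Z)=\frac{\Gamma(\kappa)}2\int_{-\infty}^\infty\frac{\cosh(\nu y)\,\d y}{(2\cosh y-2Z)^\kappa}
=\int_0^\infty\!\!\int_0^\infty\frac{\d a\,\d a'}{aa'}\,a^{\kappa-\nu}a'^{\,\kappa+\nu}e^{-a^2-a'^2+2aa'Z}.\label{eq:prop}
\end{equation}
Expanding the first form in Gegenbauer polynomials confirms that $G_\Delta$ has eigenvalue $1/[(L+\Delta)(L+D-\Delta)]$ on harmonics of degree $L$. The function $\mathcal G_{\kappa,\nu}$ is proportional to ${}_2F_1(\kappa-\nu,\kappa+\nu;\kappa+\frac12;\frac{1+Z}2)$, and is analytic away from the cut $Z\ge1$.

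We use the Pauli-Villars propagator
\begin{equation}
G=G_\Delta+\sum_{j=1}^{J}c_j\,G_{h+iM_j},\qquad \cosh\nu y+\sum_jc_j\cos M_jy=O(y^{2J}),\label{eq:PV}
\end{equation}
with distinct $M_j>0$ and $J>h+1$. The second condition fixes the $c_j$ as polynomials in $\nu^2$, and makes $G$ continuous up to both sides of the cut, including $Z=1$. For $0<\Delta<\frac12$ the large-$Z$ behavior is
\begin{equation}
G=c\,(-2Z)^{-\Delta}+O(|Z|^{-1}),\qquad c=\frac{\Gamma(\Delta)\Gamma(h-\Delta)}{4\pi^{h+1}} .\label{eq:c}
\end{equation}
The interaction is $\frac{\lambda}{4!}{:}\phi^4{:}+\frac12\delta m^2{:}\phi^2{:}$, Wick ordered with respect to $G$, where $\delta m^2=O(\lambda^2)$ is a mass counterterm. Coupling and field renormalization amount to substitutions in the power series, so we work with bare quantities for now.

Let $C(\zeta)$ be the connected two-point function of two polynomials $\mathcal O,\mathcal O'$ in $\phi$, with $\zeta=-Z$. At equal conformal time $\tau_0$ we have $2\zeta=|\vec x|^2/\tau_0^2-2$, so late times correspond to large $\zeta$. We will prove the following.

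\begin{eBox}
Let $0<\Re\Delta<D$, with $\Delta$ outside a countable set. At each order in $\lambda$, $C(\zeta)$ has a large-$\zeta$ asymptotic expansion in powers and logarithms. For every $n\ge1$ there is a series $\Delta_n=n\Delta+O(\lambda)$, independent of $\mathcal O$ and $\mathcal O'$, such that the terms $\zeta^{-n\Delta}\log^k\zeta$, from all orders and with all $k\geq 0$, are the expansion in $\lambda$ of
\begin{equation}
A_n(\lambda)\,(2\zeta)^{-\Delta_n(\lambda)} .\label{eq:thm}
\end{equation}
The coefficients of $\Delta_n$ are meromorphic in $\Delta$.
\end{eBox}

In momentum space \eqref{eq:thm} is proportional to $(-k\tau_0)^{2\Delta_n}k^{-D}$, which is the form predicted by the DRG. We first prove it for small $\Delta$, where absolute bounds suffice.

\subsection{Slow and fast lines}\label{sec:slow}

Take $0<\Delta<\theta<\frac12$. In static coordinates $(t,\vec r\,)$, with $r<1$, the volume element is $\d t\,\d^Dr$ and
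\begin{equation}
Z_{ij}=e^{-\ell_i-\ell_j}\cosh(t_i-t_j)+\vec r_i\cdot\vec r_j,\qquad \ell=-\tfrac12\log(1-r^2).
\end{equation}
The sphere is $t=-i\sigma$ with $0\le\sigma<2\pi$. Place both operators at $r=0$, with $\mathcal O'$ at time $-i\pi$ and $\mathcal O$ at real time $T$, so that $\zeta=\cosh T$.

The invariant $Z_{ij}$ avoids the cut when the imaginary part of $t_i-t_j$ lies strictly between $-2\pi$ and $0$, and $G$ is bounded. Cauchy's theorem therefore lets us put the vertices on the thermal in-in contour $0\to T\to0\to-2\pi i$ (see also \cite{HMM}). A quartic vertex has weight $\mp i\lambda\,\d t\,\d^Dr$ on the forward and return legs. From now on $t_i$ denotes the real part of the time, so the whole vertical leg sits at $t=0$.

Consider a line with $t_i>t_j$, and let $d_{ij}=t_i-t_j-\ell_i-\ell_j$. For $d_{ij}>0$,
\begin{equation}
-2Z_{ij}=e^{d_{ij}}e^{i(\sigma_j-\pi)}+O(1).
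\end{equation}
Here $\sigma_j$ is the Euclidean angle of the earlier vertex if that vertex is on the vertical leg. It equals $2\pi$ on the forward leg and $0$ on the return leg. The phase does not depend on the leg of the later vertex. We call
\begin{equation}
S_{ij}=c\,\eta_j\,w_iw_j\,e^{-\Delta(t_i-t_j)},\qquad w=(1-r^2)^{-\Delta/2},\qquad \eta_j=e^{i\Delta(\pi-\sigma_j)}\label{eq:slow}
\end{equation}
the \emph{slow} part of the line, and $G-S$ the \emph{fast} part. Lines with $t_i=t_j$ count as entirely fast. The two parts obey
\begin{equation}
|S_{ij}|\le c\,e^{\theta(\ell_i+\ell_j)},\qquad |G_{ij}-S_{ij}|\le {\rm const}\times e^{-\theta(t_i-t_j)}e^{\theta(\ell_i+\ell_j)} .\label{eq:bounds}
\end{equation}
For $d_{ij}>0$ the second bound follows from \eqref{eq:c}. For $d_{ij}\le0$ it holds because $G$ is bounded and $|S_{ij}|=ce^{-\Delta d_{ij}}\le ce^{-\theta d_{ij}}$. Each interaction vertex collects at most $e^{4\theta\ell}=(1-r^2)^{-2\theta}$, which is integrable over the ball. All spatial integrals therefore converge absolutely.

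Now write each line as slow plus fast, and project the graph onto the time axis. The vertices, the operators and the intervals spanned by fast lines cover a subset of $[0,T]$. We call its connected components \emph{blocks}. Only slow lines cross the gaps between blocks. A block of duration $u$ is covered by fast lines, so after integrating over its interior it is bounded by a polynomial in $u$ times $e^{-\theta u}$. A block may also be a single vertex, with $u=0$.

Since \eqref{eq:slow} factorizes between its two ends, the slow lines can be counted with polynomials in one variable $\xi$. The earlier end of a slow line acts as $c\,\eta\,w\,\xi$ and the later end as $w\,\partial_\xi$, normal ordered at each vertex. A time interval $u$ acts as $e^{-\Delta Nu}$, with $N=\xi\partial_\xi$. We start from the polynomial $1$ and set $\xi=0$ at the end. Wick's theorem for $\xi$ and $\partial_\xi$ then generates each set of slow lines exactly once.

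We include vacuum graphs in this counting. They multiply the correlator by the sphere partition function $\mathcal Z$, which does not depend on $T$. A graph is then a sequence of blocks and gaps whose lengths add up to $T$. Its Laplace transform is a product, and the sum over graphs is a geometric series,
\begin{equation}
\mathcal Z\int_0^\infty\d T\,e^{-zT}\langle\mathcal O\mathcal O'\rangle=f(z)+\langle{\rm out}(z)|\,\frac1{z+\Delta N-K(z)}\,|{\rm in}(z)\rangle .\label{eq:resolvent}
\end{equation}
The vectors $|{\rm in}\rangle$ and $\langle{\rm out}|$ are the Laplace transforms of the blocks containing $t=0$ and $t=T$. The term $f$ collects the graphs that form a single block. The operator $K=O(\lambda)$ is the transform of the interior blocks, and it does not depend on $\mathcal O$ or $\mathcal O'$. By \eqref{eq:bounds}, all four objects are holomorphic for $\Re z>-\theta$ at each order in $\lambda$. Only finitely many powers of $\xi$ occur at each order.

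\subsection{Dynamical renormalization}

At a fixed order, \eqref{eq:resolvent} has poles in $\Re z>-\theta$ only at $z=-n\Delta$. In the time domain each term is a finite convolution of exponentials $e^{-n\Delta T}$ with measures that decay faster than $e^{-\theta'T}$, for any $\theta'<\theta$. The correlator is therefore the sum of the residues of $e^{zT}$ times \eqref{eq:resolvent} at these poles, divided by $\mathcal Z$, plus $O(e^{-\theta'T})$.

Fix $n$ with $n\Delta<\theta$, and let $\perp$ denote the span of the monomials other than $\xi^n$. Near $z=-n\Delta$ the restriction of $z+\Delta N-K$ to $\perp$ has an inverse, as a series in $\lambda$ with holomorphic coefficients. Block inversion shows that \eqref{eq:resolvent} is a holomorphic series plus
\begin{equation}
\frac{r(z)}{z+n\Delta-\Sigma_n(z)},\qquad \Sigma_n=K_{nn}+K_{n\perp}\big[(z+\Delta N-K)_{\perp\perp}\big]^{-1}K_{\perp n},
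\end{equation}
where $r$ and $\Sigma_n$ have holomorphic coefficients. Since $\Sigma_n=O(\lambda)$, the equation
\begin{equation}
\Delta_n=n\Delta-\Sigma_n(-\Delta_n)\label{eq:gap}
\end{equation}
has a unique power series solution. The denominator then equals $(z+\Delta_n)[1+O(\lambda)]$, and the bracket has holomorphic coefficients.

The poles of all orders at $z=-n\Delta$ are thus the expansion of one simple pole at $z=-\Delta_n$. Their residues sum to $A_ne^{-\Delta_nT}$. The disconnected part of the correlator is a constant, and $e^T=2\zeta\,[1+O(\zeta^{-2})]$. This proves \eqref{eq:thm} for $0<\Delta<1/2n$.

\subsection{Analytic continuation}\label{sec:AC}

To reach other masses we study the Mellin transform of a connected graph,
\begin{equation}
M(s)=\int_0^\infty\d\zeta\,\zeta^{s-1}C(\zeta).
\end{equation}
As an auxiliary step, replace each $\mathcal G_{h,\cdot}$ in \eqref{eq:PV} by $\mathcal G_{\kappa,\cdot}$, keeping $D$ fixed. For $|\Re\nu|<\Re\kappa<J$ the regulated propagator is holomorphic in $(\kappa,\nu)$. It is bounded by a constant times $(1+|Z|)^{-\delta}$, locally uniformly, for some $0<\delta<\frac12$. The lines of a connected graph cover $[0,T]$, so the estimate of sec.\ \ref{sec:slow} bounds the graph by a polynomial in $T$ times $e^{-\delta T}$. Hence $M$ is holomorphic in $(s,\kappa,\nu)$ on the connected domain where $(\kappa,\nu)$ is in this range and $\Re s$ is positive and small.

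When $\Re\kappa<\frac12$, each term of \eqref{eq:PV} is bounded separately, and we may expand the graph in these terms. We use the second form of \eqref{eq:prop}, whose exponent is $-|aX-a'X'|^2$. At each vertex $i$, write the parameters of the adjacent line ends as $a=\rho_i\hat a$ with $\sum\hat a=1$. Let $W_i$ be the sum of their exponents $\kappa\mp\nu$, where $\nu$ takes the value appropriate to each line.

At an internal vertex, $Y_i=\rho_iX_i$ ranges over $\mathbb R^{D+2}$ with weight $|Y_i|^{W_i-D-2}$. Because $\Re W_i<4\le D+2$, we can exponentiate this weight with a Schwinger parameter $v_i$. The $Y_i$ integrals are then Gaussian and leave
\begin{equation}
\mathcal U^{-h-1}\exp\big(-\mathcal A\rho^2-\mathcal A'\rho'^2-2\mathcal B\rho\rho'\zeta\big),
\end{equation}
where $\rho,\rho'$ belong to the two operators. The coefficients $\mathcal U,\mathcal A,\mathcal A',\mathcal B$ are rational functions of $\hat a$ and $v$. They are positive because the quadratic form is positive, its off-diagonal entries are non-positive, and the graph is connected. Integrating over $\zeta,\rho,\rho'$ gives, up to a numerical factor,
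\begin{equation}
\frac{\Gamma(s)}{2^{s}}\,\Gamma\Big(\frac{W-s}2\Big)\Gamma\Big(\frac{W'-s}2\Big)\int\prod\frac{\d\hat a}{\hat a}\,\hat a^{\kappa\mp\nu}\prod_i\frac{v_i^{h-W_i/2}\,\d v_i}{\Gamma(h+1-W_i/2)}\;\frac{\mathcal A^{(s-W)/2}\mathcal A'^{(s-W')/2}}{\mathcal U^{h+1}\,\mathcal B^{s}} ,\label{eq:euler}
\end{equation}
where the $\hat a$ at each vertex range over a simplex. The integral converges absolutely. Indeed, taking absolute values replaces the exponents by their real parts, and gives the Mellin transform of another graph with bounded, decaying propagators.

We now use the theorem of Bernstein-Gelfand and Atiyah on complex powers \cite{BG,Atiyah}. An absolutely convergent integral of a product of complex powers of positive rational functions, over a semi-algebraic domain, continues meromorphically in the exponents. Its poles lie on finitely many families of parallel, equally spaced hyperplanes. The proof resolves singularities, so that each factor is locally a monomial times a positive smooth function, and then integrates by parts. The same steps bound the continuation polynomially in vertical strips, away from its poles.

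It follows that $M(s,\kappa,\nu)$ is meromorphic with poles on hyperplanes. The hyperplane $\kappa=h$ is not one of them, since $M$ is holomorphic across it for small $\Re s>0$. Setting $\kappa=h$ leaves a meromorphic function of $(s,\Delta)$ with poles on a locally finite family of lines. The $\Gamma$ functions in \eqref{eq:euler} make it decay exponentially in the imaginary $s$ direction. Shifting the inverse Mellin contour to the right therefore gives the asymptotic expansion of $C$.

Let $C_k$ be the coefficient of $(2\zeta)^{-n\Delta}(-\log2\zeta)^k/k!$ in the full correlator. At each order in $\lambda$ it is determined by the polar part of $M$ along the line $s=n\Delta$. It is therefore a meromorphic function of $\Delta$, provided we exclude the discrete values at which another polar line meets this one. Statement \eqref{eq:thm} is equivalent to
\begin{equation}
C_{k+1}=(\Delta_n-n\Delta)\,C_k\qquad\text{for all }k\geq 0.\label{eq:rec}
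\end{equation}
Define $\Delta_n-n\Delta$ as $C_1/C_0$ for $\mathcal O=\mathcal O'={:}\phi^n{:}$, where $C_0=n!\,c^n+O(\lambda)$ is invertible. Then at each order both sides of \eqref{eq:rec} are meromorphic in $\Delta$. They agree for $0<\Delta<1/2n$, so they agree identically. The excluded values, over all orders and all $n$, form a countable set. This completes the proof.

\section{The anomalous dimension of \texorpdfstring{$\phi^n$}{phi to the n}}\label{sec:second}

We now solve \eqref{eq:gap} through $O(\lambda^2)$. By sec.\ \ref{sec:AC}, it is enough to do this for small $\Delta$ and continue the answer. The following constants will appear repeatedly:
\begin{equation}
R_b=2c^b\sin(\pi b\Delta)\int\d^Dr\,w^{2b}=\frac{2\pi^{h+1}c^b}{\Gamma(b\Delta)\Gamma(h+1-b\Delta)} .\label{eq:Rb}
\end{equation}
We write $\Gamma(x\pm y)=\Gamma(x+y)\Gamma(x-y)$, and $\fp$ denotes the constant term of a Laurent expansion.

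\subsection{First order}

A vertex that creates $p$ slow lines carries the phase $e^{\mp i\pi p\Delta}$ on the forward and return legs. Summing over the legs with weights $\mp i$ gives $-2\sin\pi p\Delta$. Thus
\begin{equation}
K^{(1)}=-2\lambda\int\d^Dr\,w^4\sum_{p+q=4}\frac{c^p\sin\pi p\Delta}{p!\,q!}\,\xi^p\partial_\xi^q ,
\end{equation}
which is independent of $z$. Its diagonal part gives $\Delta_n=n\Delta+\binom n2\frac{\lambda}2R_2+O(\lambda^2)$. For $D=3$ the reflection formula turns this into
\begin{equation}
\frac\lambda2R_2=\frac{\lambda\cos(2\pi\Delta)\,\Gamma(\Delta)^2\,\Gamma(\frac32-\Delta)^2\,\Gamma(2\Delta-\frac32)}{16\pi^{7/2}\,\Gamma(2\Delta)},\label{eq:first}
\end{equation}
which is the closed form quoted in \cite{Premkumar}.

\subsection{Graphs with two vertices}

At second order, $\Sigma_n(-n\Delta)$ is the finite part at $z=-n\Delta$ of the $nn$ element of
\begin{equation}
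K^{(2)}(z)+K^{(1)}(z+\Delta N)^{-1}K^{(1)} .
\end{equation}
This is because the intermediate state $\xi^n$, which $\Sigma_n$ omits, contributes a pure pole. In the sum, the slow and fast lines joining the two vertices recombine into full propagators. The counterterm adds a term proportional to $n$.

Suppose the vertices are joined by $4-b$ lines, and set $F=G^{4-b}$. Let the earlier vertex create $p$ further slow lines and absorb $q$, with $p+q=b$. In a diagonal element the later vertex creates $q$ and absorbs $p$. Define
\begin{equation}
F_S=\tfrac12(F^>+F^<),\qquad F_R=i(F^>-F^<),\qquad \overline F(t)=\int\d^Dr\,\d^Dr'\,(ww')^bF ,
\end{equation}
where $F^{>}$ and $F^<$ are the values at time separation $t\mp i0$. The later vertex gives the factor $-2\sin\pi Q$. The earlier one gives $-i(e^{-i\pi P}F^>-e^{i\pi P}F^<)$, where $P=p\Delta$ and $Q=q\Delta$. With $\delta=z+n\Delta$, the time integral is
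\begin{equation}
\J_{pq}=2\sin\pi Q\;\fp_{\delta=0}\int_0^\infty\d t\,e^{(Q-P-\delta)t}\big[2\sin\pi P\;\overline{F_S}+\cos\pi P\;\overline{F_R}\,\big],\label{eq:J}
\end{equation}
continued from large $\delta$. The operator $\xi^b\partial_\xi^b$ acts on $\xi^n$ as $n!/(n-b)!$, so the two-vertex graphs contribute
\begin{equation}
\Delta_n\supset-\lambda^2\sum_{b=0}^4\frac{n!}{(n-b)!}\,\frac{c^b}{(4-b)!}\sum_{p+q=b}\frac{\J_{pq}}{(p!\,q!)^2}.\label{eq:sum}
\end{equation}

Every $\J_{b0}$ vanishes, which removes $b=0$. For $b=4$ we have $F_S=1$ and $F_R=0$. Then $\J_{22}=0$, the other $\J_{pq}$ are proportional to $\sin\pi P\sin\pi Q/(P-Q)$, and their sum vanishes. The sunset graph, $b=1$, is proportional to $n$ and is absorbed into $n\Delta_1$ along with the counterterm. This establishes the form \eqref{eq:intro}, with
\begin{equation}
\gamma_2=\frac\lambda2R_2-\lambda^2c^2\Big[\frac14\J_{02}+\J_{11}\Big],\qquad
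\gamma_3=-\lambda^2c^3\Big[\frac16\J_{03}+\frac32(\J_{12}+\J_{21})\Big].\label{eq:assemble}
\end{equation}

\subsection{The Mellin-Barnes representation}

All the remaining integrals follow from one function,
\begin{equation}
\R(\omega)=\int_0^\infty\d t\,e^{-\omega t}\,\overline{F_R}(t).
\end{equation}
For integer $\omega\ge0$, a contour deformation turns this into the Matsubara integral $\int_0^{2\pi}\d\sigma\,e^{i\omega\sigma}\overline F(-i\sigma)$ on the sphere. There $F$ is diagonal in spherical harmonics. The same deformation, applied to the harmonic $(e^t\sqrt{1-r^2})^L$, gives its eigenvalues as
\begin{equation}
F_L=\int_0^\infty\d t\int\d^Dr\,e^{-Lt}(1-r^2)^{L/2}F_R(t;\vec 0,\vec r\,).
\end{equation}
This expression is holomorphic and bounded for $\Re L\ge0$, and it defines $F_L$ for complex $L$.

Let $x=1-r^2$ and $\alpha=b\Delta/2$, so that $w^b=x^{-\alpha}$ and the radial measure is $\frac{\pi^h}{\Gamma(h)}(1-x)^{h-1}\d x$. The $SO(D)$-invariant harmonics of frequency $\omega$ have degree $L=\omega+2l$ and radial profile $\chi_l=x^{\omega/2}P_l^{(\omega,h-1)}(1-2x)$. Rodrigues' formula gives
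\begin{align}
\int_0^1\d x\,(1-x)^{h-1}x^{-\alpha}\chi_l&=\frac{\Gamma(1-\alpha+\frac\omega2)\,\Gamma(l+h)\,\Gamma(l+\alpha+\frac\omega2)}{l!\;\Gamma(\alpha+\frac\omega2)\,\Gamma(l+h+1-\alpha+\frac\omega2)},\\
\int_0^1\d x\,(1-x)^{h-1}\chi_l^2&=\frac{\Gamma(l+\omega+1)\,\Gamma(l+h)}{(2l+\omega+h)\,l!\;\Gamma(l+\omega+h)} .
\end{align}
Expanding $x^{-\alpha}$ in the $\chi_l$, we obtain
\begin{gather}
\R(\omega)=\frac{\pi^h}{\Gamma(h)}\frac{\Gamma(1-\alpha+\frac\omega2)^2}{\Gamma(\alpha+\frac\omega2)^2}\sum_{l=0}^\infty\frac{U(l+\frac\omega2)}{l!\,\Gamma(l+\omega+1)},\label{eq:series}\\
U(s)=(2s+h)\,F_{2s}\,\Gamma(s+h\pm\tfrac\omega2)\,\frac{\Gamma(s+\alpha)^2}{\Gamma(s+h+1-\alpha)^2}.
\end{gather}
For $\Re\omega\ge0$ the summand is bounded by a constant times $(1+l)^{h-1}(1+l+|\omega|)^{4\alpha-h-2}$, which is summable for $\alpha<\frac12$. Both sides of \eqref{eq:series} are thus holomorphic and polynomially bounded in this half plane. They agree at the integers, so by Carlson's theorem they agree for all $\omega$.

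Consider first $\J_{0b}=2\sin(\pi b\Delta)\fp\R(\omega)$, taken at $\omega=-2\alpha$. The terms with $l\ge1$ in \eqref{eq:series} have double zeros there. The $l=0$ term is
\begin{equation}
F_\omega\times\pi^h\,\frac{\Gamma(\omega+h+1)\,\Gamma(1-\alpha+\frac\omega2)^2}{\Gamma(\omega+1)\,\Gamma(h+1-\alpha+\frac\omega2)^2}.
\end{equation}
At $\omega=-2\alpha$ the second factor equals $\int\d^Dr\,w^{2b}$ and has zero derivative. Since $F_\omega$ has at most a simple pole there,
\begin{equation}
c^b\J_{0b}=R_b\fp_{L=-b\Delta}F_L .\label{eq:J0b}
\end{equation}

Next take $(p,q)=(1,1)$ or $(1,2)$, and set $\omega=Q-P-\delta$. The term $\J_{qp}$ is regular at $\delta=0$, so we may reverse the sign of $\delta$ in it. The two $F_S$ integrals in $\J_{pq}+\J_{qp}$ then join into one. It is fixed by the fluctuation-dissipation relation at temperature $1/2\pi$,
\begin{equation}
\int_{-\infty}^\infty\d t\,e^{\omega t}\,\overline{F_S}=\tfrac12\cot(\pi\omega)\,[\R(-\omega)-\R(\omega)].
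\end{equation}
This gives
\begin{equation}
\J_{pq}+\J_{qp}=\fp\frac{2}{\sin\pi\omega}\big[\sin\pi Q\,\sin\pi(P+\omega)\,\R(-\omega)-\sin\pi P\,\sin\pi(Q-\omega)\,\R(\omega)\big].
\end{equation}
The two products of sines equal $\sin^2\pi(\alpha\pm\frac\omega2)-\sin^2\frac{\pi\delta}2$. The last term is $O(\delta^2)$ and multiplies at most a simple pole, so it drops out. Hence $\J_{pq}+\J_{qp}=\fp_{\omega=Q-P}\Phi(\omega)$, where
\begin{align}
\Phi(\omega)&=\frac2{\sin\pi\omega}\big[\sin^2\pi(\alpha+\tfrac\omega2)\,\R(-\omega)-\sin^2\pi(\alpha-\tfrac\omega2)\,\R(\omega)\big]\label{eq:Phi1}\\
&=\frac{2\pi^{h+1}}{\Gamma(h)\,\Gamma(\alpha\pm\frac\omega2)^2}\int\frac{\d s}{2\pi i}\,\Gamma(-s\pm\tfrac\omega2)\,U(s).\label{eq:Phi2}
\end{align}
The contour has the poles of $\Gamma(-s\pm\frac\omega2)$ on its right and those of $U$ on its left. To verify the second line, close it to the right and use the reflection formula. The two series of residues are the two copies of \eqref{eq:series}. The integrand decays exponentially along the contour for every $\alpha$, so \eqref{eq:Phi2} provides the continuation to all masses.

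For $b=2$ we simply set $\omega=0$. For $b=3$, and with the regulator removed, $F_{2s}=1/[(2s+\Delta)(2s+D-\Delta)]$. Its pole at $s=-\Delta/2$ pinches the contour against the pole at $s=-\omega/2$ as $\omega\to\Delta$. We move the contour to $\Re s=0$, which separates the term
\begin{equation}
\frac{2\pi^{h+1}\,\Gamma(\omega)\,\Gamma(h+1-\omega)}{\Gamma(\alpha+\frac\omega2)^2\,\Gamma(h+1-\alpha-\frac\omega2)^2\,(D-\Delta-\omega)}\times\frac1{\Delta-\omega}.
\end{equation}
The first factor equals $R_2^2/c^3$ at $\omega=\Delta$, and the finite part is minus its derivative. Substituting these results and \eqref{eq:J0b} into \eqref{eq:assemble}, and writing $B_L=(G^2)_L$, we arrive at

\begin{eBox}
\begin{align}
\gamma_2={}&\frac\lambda2R_2-\frac{\lambda^2}4R_2\fp_{L=-2\Delta}B_L\nonumber\\
&-\frac{\lambda^2\,\Gamma(h-\Delta)^2}{16\pi^{h+1}\Gamma(h)\Gamma(\Delta)^2}\int\frac{\d s}{2\pi i}\,(2s+h)\left[\frac{\Gamma(-s)\Gamma(s+h)\Gamma(s+\Delta)}{\Gamma(s+h+1-\Delta)}\right]^2B_{2s},\label{eq:gamma2}\\[0.75em]
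\gamma_3={}&\frac{\lambda^2R_3}{12\Delta(D-4\Delta)}-\frac32\lambda^2R_2^2\,\Psi-\frac{3\lambda^2\pi^{h+1}c^3}{\Gamma(h)\Gamma(\Delta)^2\Gamma(2\Delta)^2}\nonumber\\
&\times\int\frac{\d s}{2\pi i}\,\frac{(2s+h)\,\Gamma(-s\pm\frac\Delta2)\,\Gamma(s+h\pm\frac\Delta2)\,\Gamma(s+\frac{3\Delta}2)^2}{(2s+\Delta)(2s+D-\Delta)\,\Gamma(s+h+1-\frac{3\Delta}2)^2},\label{eq:gamma3}\\[0.75em]
\Psi={}&\psi(2\Delta)-\psi(\Delta)+\psi(h+1-\Delta)-\psi(h+1-2\Delta)-\frac1{D-2\Delta}.\nonumber
\end{align}
\end{eBox}

\noindent Here $\psi=\Gamma'/\Gamma$. For $D=2,3$ and $0<\Re\Delta\le h$, the contours are vertical lines with $-\Re\Delta<\Re s<0$ in \eqref{eq:gamma2} and $\Re s=0$ in \eqref{eq:gamma3}. Because $\Delta_1-\Delta=O(\lambda^2)$, we may read $\Delta$ in these formulas as the exact exponent $\Delta_1$ of $\phi$.

\subsection{Removing the regulator}

We now send $M_j\to\infty$ with fixed ratios. The regulator terms in $G_L$ vanish in this limit, and we have already dropped them in \eqref{eq:gamma3}. In \eqref{eq:gamma2} the regulator enters only through the one-loop bubble $B_L$. This is finite for $D=2$. For $D=3$ its divergence is a delta function, so by the usual one-loop renormalization it tends to the $\overline{\rm MS}$ bubble plus an $L$-independent constant.

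Such a constant can be absorbed into $\lambda$ for every mass. If $F_L=1$, Parseval's identity gives $\R(\omega)=\int\d^Dr\,w^{2b}$, and \eqref{eq:Phi1} gives $c^2\Phi(0)=R_2$ for $b=2$. The shift $B_L\to B_L+\beta$ therefore changes $\gamma_2$ by $-\frac34\lambda^2\beta R_2$. This is the same as the replacement $\lambda\to\lambda-\frac32\beta\lambda^2$. Hence \eqref{eq:gamma2} holds with the $\overline{\rm MS}$ coupling and the $\overline{\rm MS}$ bubble.

It remains to write this bubble explicitly. The K\"all\'en-Lehmann weight of $G_\Delta^2$ was found in \cite{Bros}, eqs.\ (2), (37) and (38). Inserting the eigenvalues of the propagator and using the evenness of the weight gives, for $D<3$,
\begin{gather}
B_L=\int\frac{\d E}{2\pi i}\,\frac{\varrho(E)}{L+E},\label{eq:KL}\\
\varrho(E)=\frac{\sin\pi(E-h)}{16\pi^{h+2}\,\Gamma(h)}\,\frac{\Gamma(\frac E2)^2\,\Gamma(h-\frac E2)^2}{\Gamma(E)\,\Gamma(D-E)}\,\Gamma(\tfrac E2\pm\nu)\,\Gamma(h-\tfrac E2\pm\nu).\nonumber
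\end{gather}
For heavy fields and $\Re L>-h$ the contour is $\Re E=h$. In general it is deformed to keep the poles of $\Gamma(h-\frac E2+\cdots)$ on the right, and the poles of $\Gamma(\frac E2+\cdots)$ and the point $E=-L$ on the left. The pinch at $E=2\Delta$ produces the pole $B_L\sim R_2/(L+2\Delta)$.

At the conformal mass in $D=3-\epsilon$, that is $\Delta=1-\epsilon/2$, the function $G_\Delta^2$ is a power of $1-Z$ and
\begin{equation}
B_L=R_2\,\Gamma(\epsilon)\,\frac{\Gamma(L+2-\epsilon)}{\Gamma(L+2)} .
\end{equation}
The corresponding $\varrho$ tends to $-\cot(\pi E)/8\pi$ as $\epsilon\to0$. By Stirling's formula, the $\varrho$ of any other mass differs from the conformal one by a relative $O(E^{-2})$ along the contour. We subtract the conformal case in \eqref{eq:KL}, add it back, and remove the $\overline{\rm MS}$ pole. The result in $D=3$ is
\begin{equation}
B_L=\frac{1+\log\mu-\psi(L+2)}{8\pi^2}+\int\frac{\d E}{2\pi i}\,\frac{\varrho(E)+\frac1{8\pi}\cot\pi E}{L+E},\label{eq:BMS}
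\end{equation}
where $\mu$ is the renormalization scale in units of $H$. The poles of the cotangent at $E\ge2$ lie to the right of the contour, and the others to its left. Equations \eqref{eq:gamma2}, \eqref{eq:gamma3} and \eqref{eq:BMS} determine all the $\Delta_n$ through $O(\lambda^2)$ in four dimensions.

\section{Special masses}\label{sec:masses}

\subsection{The conformal mass case}

Set $D=3$, $\Delta=1$ and $g=\lambda/16\pi^2$. Then $\lambda R_2=2g$, $\lambda^2R_3=-2g^2$ and $\lambda^2c^3=4g^2/\pi^2$. The integral in \eqref{eq:BMS} vanishes, and \eqref{eq:gamma2} becomes
\begin{equation}
\gamma_2=g-g^2(1+\gamma_E+\log\mu)-2g^2\int\frac{\d s}{2\pi i}\,\frac{\pi^2(4s+3)}{\sin^2\pi s}\,\big[1+\log\mu-\psi(2s+2)\big].
\end{equation}
If $f$ is regular and polynomially bounded for $|\Re s|\le\frac12$, shifting the contour shows that
\begin{equation}
\int_{\Re s=-1/2}\frac{\d s}{2\pi i}\,\frac{\pi^2}{\sin^2\pi s}\,[f(s+1)-f(s)]=f'(0).
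\end{equation}
The choices $f=s(2s+1)$ and $f=s(2s+1)[\psi(2s+1)-\frac12]$ have differences $4s+3$ and $(4s+3)\psi(2s+2)$. The two integrals we need are therefore $1$ and $-\gamma_E-\frac12$.

In \eqref{eq:gamma3} we have $\Psi=2$. The integrand reduces to $-\frac14(2s+\frac32)\pi^2/\cos^2\pi s$, whose integral is $-\frac38$. The three terms of \eqref{eq:gamma3} are then $g^2/6$, $-12g^2$ and $9g^2$. Altogether,
\begin{equation}
\gamma_2=g-g^2\,(4+3\gamma_E+3\log\mu),\qquad \gamma_3=-\frac{17}6\,g^2 .\label{eq:conf}
\end{equation}

These numbers can be tested against flat space. At the Wilson-Fisher point in $D=3-\epsilon$ the theory is conformal, so its late-time exponents must equal the flat-space scaling dimensions. In $D=3-\epsilon$, with $\Delta=1-\epsilon/2$, the first-order term $\lambda R_2/2$ expands to $g[1+\epsilon(1+\gamma_E+\log\mu)]$ in $\overline{\rm MS}$. Insert the fixed point $g_*=\frac\epsilon3+\frac{17}{81}\epsilon^2$ into this term and into the $g^2$ terms of \eqref{eq:conf}. Both $\gamma_E$ and $\log\mu$ cancel, leaving
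\begin{equation}
\Delta_n-n\Delta_1=\binom n2\Big(\frac\epsilon3+\frac{8\epsilon^2}{81}\Big)-\binom n3\frac{17\epsilon^2}{54}+O(\epsilon^3).
\end{equation}
This agrees for every $n$ with the known two-loop result \cite{Henriksson},
\begin{equation}
\Delta_{\phi^n}=n\Big(1-\frac\epsilon2\Big)+\frac{n(n-1)}6\,\epsilon-\frac{n(17n^2-67n+47)}{324}\,\epsilon^2+O(\epsilon^3).
\end{equation}

\subsection{The massless limit}

As $\Delta\to0$ we have $\lambda R_2/2\simeq u$, where $u=\lambda c/D$, and $R_3\simeq3c^2/D$. Both MB integrals are dominated by $s=O(\Delta)$, where $B_{2s}\simeq R_2/2(s+\Delta)$. The leading second-order term of \eqref{eq:gamma2} is
\begin{equation}
-u^2\int\frac{\d s}{2\pi i}\,\frac{\Delta^3}{2s^2(s+\Delta)^3}=-\frac{3u^2}{2\Delta}.
\end{equation}
In \eqref{eq:gamma3}, $\Psi\simeq1/2\Delta$ and the integral is given by the residue at $s=\Delta/2$. The three terms are $u^2/\Delta$ times $\frac14$, $-3$ and $\frac34$, so $\gamma_3\simeq-2u^2/\Delta$.

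In stochastic inflation \cite{SY} the exponents are the eigenvalues of
\begin{equation}
\Delta\,(\phi\,\partial_\phi-c\,\partial_\phi^2)+\frac{\lambda}{6D}\,{:}\phi^3{:}\,\partial_\phi .
\end{equation}
Second-order perturbation theory in the Hermite basis gives
\begin{align}
\Delta_n&=n\Delta+\binom n2u+\frac{u^2}{24\Delta}\big[n(n-1)(n-2)^2-n^2(n+1)(n+2)\big]\nonumber\\
&=n\Big(\Delta-\frac{u^2}{4\Delta}\Big)+\binom n2\Big(u-\frac{3u^2}{2\Delta}\Big)-\binom n3\frac{2u^2}\Delta .
\end{align}
The two-body and three-body coefficients both match ours.

\subsection{\texorpdfstring{$\gamma_{\phi^2}$}{The anomalous dimension} where the first order vanishes}

In $D=3$ the first-order result \eqref{eq:first} has a zero at $\Delta=\frac54$, that is $m^2=\frac{35}{16}H^2$. At this mass the second order is the leading effect, and it is independent of the scheme. Only the last term of \eqref{eq:gamma2} survives. On the line $2s=-\frac32+iy$ its weight is $iy\,|\Gamma(\frac34+\frac{iy}2)|^4$, which is odd in $y$. It therefore selects the odd part of $B_{2s}$, which equals $\frac12\varrho(\frac32-iy)$ by \eqref{eq:KL}. Using $|\Gamma(1+\frac{iy}2)\Gamma(\frac12+\frac{iy}2)|^2=\pi^2y/\sinh\pi y$, we find
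\begin{equation}
\gamma_{\phi^2}=-\frac{\lambda^2}{32\pi^6}\int_{-\infty}^\infty\d y\;y^2\,\frac{|\Gamma(\frac34+\frac{iy}2)|^8}{|\Gamma(\frac32+iy)|^2}+O(\lambda^3).
\end{equation}
The anomalous dimension is thus strictly negative at weak coupling for this mass.

\section{Conclusions}\label{sec:concl}

We have extended the first-order anomalous dimension of \cite{Premkumar} to second order and to all the operators $\phi^n$, and justified the resummation on which it rests. Four points summarize what has and has not been established.

\begin{enumerate}
\item In the regulated theory the DRG is exact for the operators $\phi^n$, to all orders and for generic light or heavy mass. Every higher logarithm is fixed by \eqref{eq:rec}, and the exponent solves \eqref{eq:gap}, whose ingredients are convergent integrals for small $\Delta$.

\item Through $O(\lambda^2)$ the whole tower is determined by $\Delta_1$ and the two functions \eqref{eq:gamma2} and \eqref{eq:gamma3}. They are finite after the standard coupling renormalization, and they interpolate between stochastic inflation and the conformal theory.

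\item At exceptional masses another tower can have the same free exponent as $\phi^n$. Our formulas then give only the continuation from nearby masses, and they can be singular. An example is the pole of $\gamma_3$ at $\Delta=D/4$, where $3\Delta=D-\Delta$ and $\phi^3$ is degenerate with the second falloff of $\phi$.

\item We have not treated operators with derivatives, the strictly massless theory, or the removal of the regulator beyond second order. For the last of these it would suffice to show that the polar parts of \eqref{eq:euler} at $s=n\Delta$ converge after renormalization.
\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{Burgess} C.~P.~Burgess, L.~Leblond, R.~Holman and S.~Shandera, ``Super-Hubble de Sitter fluctuations and the dynamical RG,'' arXiv:0912.1608.
\bibitem{GP} D.~Green and A.~Premkumar, ``Dynamical RG and critical phenomena in de Sitter space,'' arXiv:2001.05974.
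\bibitem{Premkumar} A.~Premkumar, ``Regulating loops in de Sitter spacetime,'' arXiv:2110.12504.
\bibitem{HSSV} T.~Heckelbacher, I.~Sachs, E.~Skvortsov and P.~Vanhove, ``Analytical evaluation of cosmological correlation functions,'' arXiv:2204.07217.
\bibitem{Fiore} M.~C.~Fiore and A.~F.~Sanfilippo, ``Classical conformal invariance and superhorizon dynamics in de Sitter,'' arXiv:2607.06679.
\bibitem{SY} A.~A.~Starobinsky and J.~Yokoyama, ``Equilibrium state of a self-interacting scalar field in the de Sitter background,'' arXiv:astro-ph/9407016.
\bibitem{Mirbabayi} M.~Mirbabayi, ``Markovian dynamics in de Sitter,'' arXiv:2010.06604.
\bibitem{CGPR} T.~Cohen, D.~Green, A.~Premkumar and A.~Ridgway, ``Stochastic inflation at NNLO,'' arXiv:2106.09728.
\bibitem{BHS} M.~Beneke, P.~Hager and A.~F.~Sanfilippo, ``Quantum correction to the diffusion term in stochastic inflation from composite-operator matching in Soft de Sitter Effective Theory,'' arXiv:2604.14283.
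\bibitem{MM2} D.~Marolf and I.~A.~Morrison, ``The IR stability of de Sitter QFT: results at all orders,'' arXiv:1010.5327.
\bibitem{Hollands} S.~Hollands, ``Correlators, Feynman diagrams, and quantum no-hair in deSitter spacetime,'' arXiv:1010.5367.
\bibitem{MM1} D.~Marolf and I.~A.~Morrison, ``The IR stability of de Sitter: loop corrections to scalar propagators,'' arXiv:1006.0035.
\bibitem{CGH} T.~Cohen, D.~Green and Y.~Huang, ``Operator origin of anomalous dimensions in de Sitter space,'' arXiv:2407.08581.
\bibitem{DGK} L.~Di Pietro, V.~Gorbenko and S.~Komatsu, ``Analyticity and unitarity for cosmological correlators,'' arXiv:2108.01695.
\bibitem{McCune} A.~McCune, ``Massive de Sitter correlators at one loop,'' arXiv:2611.31214.
\bibitem{BCM} B.~A.~Bassett, S.~L.~Cacciatori and U.~Moschella, ``Spectral recurrences and maximal analyticity: cosmological correlators at one and two loops,'' arXiv:2611.22687.
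\bibitem{ST} C.~Sleight and M.~Taronna, ``From dS to AdS and back,'' arXiv:2109.02725.
\bibitem{Carmi} D.~Carmi, R.~Ciccone and S.~Sukholuski, ``Closing the loop on $\Phi^4$ in AdS$_3$,'' arXiv:2606.06589.
\bibitem{Bandaru} B.~Bandaru, ``Quantum de Sitter entropy and sphere partition functions: A-hypergeometric approach to higher loop corrections,'' arXiv:2411.16636.
\bibitem{KS} A.~Katsevich and Z.~Sun, ``Cosmological correlators from the Euclidean sphere,'' arXiv:2610.28516.
\bibitem{HMM} A.~Higuchi, D.~Marolf and I.~A.~Morrison, ``On the equivalence between Euclidean and in-in formalisms in de Sitter QFT,'' arXiv:1012.3415.
\bibitem{BG} I.~N.~Bernstein and S.~I.~Gelfand, ``Meromorphic property of the functions $P^\lambda$,'' Funct.\ Anal.\ Appl.\ {\bf 3} (1969) 68.
\bibitem{Atiyah} M.~F.~Atiyah, ``Resolution of singularities and division of distributions,'' Comm.\ Pure Appl.\ Math.\ {\bf 23} (1970) 145.
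\bibitem{Bros} J.~Bros, H.~Epstein, M.~Gaudin, U.~Moschella and V.~Pasquier, ``Triangular invariants, three-point functions and particle stability on the de Sitter universe,'' arXiv:0901.4223.
\bibitem{Henriksson} J.~Henriksson, ``The critical O($N$) CFT: methods and conformal data,'' arXiv:2201.09520.
\end{thebibliography}

\end{document}
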